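\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\roman*)}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFA}{\mathsf{ZFA}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\IDM}{\mathsf{IDM}}
\newcommand{\EVEN}{\mathsf{EVEN}}
\newcommand{\ISAE}{\mathsf{ISAE}}
\newcommand{\EPWFP}{\mathsf{EPWFP}}
\newcommand{\DFF}{\mathsf{DF{=}F}}
\newcommand{\vDCP}{\mathsf{vDCP}}
\newcommand{\Part}{\mathsf{Part}}
\newcommand{\ZZ}{\mathbb{Z}}

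\begin{document}

\title[Cofinal subsets and permutations]{Disjoint cofinal subsets and permutations without fixed points in $\mathsf{ZF}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CS$ be the statement that every partially ordered set without a maximal element has two disjoint cofinal subsets. We construct models of $\ZF$ in which countable choice fails while $\CS$ and several principles about permutations hold. They show that, over $\ZF$:
\begin{enumerate}[label=(\arabic*)]
\item $\CS$ does not imply the axiom of choice, even for countable families of pairs.
\item ``Every infinite set has a permutation without fixed points'' does not imply that every Dedekind finite set is finite.
\item ``Every infinite set can be partitioned into pairs, and also into denumerable sets'' does not imply that $2\cdot\mathfrak a=\mathfrak a$ for all infinite cardinals $\mathfrak a$.
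\item For a prime $p$, ``every infinite set can be partitioned into $p$-element sets'' implies the same statement for $k$ if and only if $k$ is a power of $p$.
\end{enumerate}
\end{abstract}

\subjclass[2020]{Primary 03E25, 03E35; Secondary 03E10, 06A06}
\keywords{$\ZF$, cofinal subset, permutation, almost even set, ordinal definability}

\maketitle

\section{Introduction}

In \cite{HST}, Howard, Saveliev, and Tachtsis studied the statement $\CS$ that every partially ordered set without a maximal element has two disjoint cofinal subsets. They showed that $\CS$ is not a theorem of $\ZF$ and that it follows from the axiom of multiple choice \cite[Theorem~3.12]{HST}. Hence $\CS$ is weaker than $\AC$ in $\ZFA$, the set theory with atoms. More permutation models of $\CS$ were found in \cite{BG,Ban23}. In $\ZF$, however, multiple choice is equivalent to $\AC$, and the question whether $\CS$ implies $\AC$ in $\ZF$ remained open.

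In \cite{Sageev}, Sageev proved that the idemmultiple hypothesis, which says that $2\cdot\mathfrak a=\mathfrak a$ for every infinite cardinal $\mathfrak a$, does not imply $\AC$ in $\ZF$. Halpern and Howard \cite{HH} proved this for $\ZFA$. The hypothesis implies that every infinite set can be partitioned into pairs, and therefore that every infinite set has a permutation without fixed points. These two consequences were studied by Tachtsis \cite{Tachtsis} and later by Banerjee \cite{Ban21}. To our knowledge, no model of $\ZF$ was known in which either of them holds and the idemmultiple hypothesis fails.

These problems share a difficulty. The principles quantify over all sets, so the Jech--Sochor theorem does not carry them from permutation models to models of $\ZF$. One has to control the pure sets that replace the atoms, together with all their quotients.

We obtain this control in models $N(\Gamma)$, where $\Gamma$ is a cyclic group of prime order $p$ or the Pr\"ufer $p$-group. Our first main result is that $\CS$ holds in every $N(\Gamma)$, although countable choice fails there. Our second main result is that every set in $N(\Gamma)$ splits into a well-orderable set, a set $X$ with $|X|=\aleph_0\cdot|X|$, and a set with a permutation all of whose cycles have length $p$. Varying $\Gamma$ then gives the remaining results in the abstract.

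The closest earlier result is Sageev's theorem, but we do not use his construction. Our forcing is a variant of the forcing with $\mathsf E_0$-large sets, and our fusion arguments are in the tradition of canonization theorems for such forcings (cf.~\cite{KSZ}). Related forcings were used to produce a definable countable set without definable members in \cite{KL}, and definable pairs without definable members in \cite{GKL,EK}. The new feature is a requirement on the conditions that preserves certain actions of $\Gamma$. By means of Sylow's theorems, we show that only $p$-groups survive as finite symmetries at each level of the model.

\section{Preliminaries}

We write $f[X]$ for the image of $X$ under $f$. Partial orders are strict, and a subset $C$ of a partially ordered set is \emph{cofinal} if every element is below or equal to a member of $C$. A set is \emph{denumerable} if it is countably infinite, and \emph{Dedekind finite} if it has no denumerable subset. All consistency results are relative to the consistency of $\ZF$.

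\subsection{Some weak choice principles}
Besides $\CS$, we consider the following statements.
\begin{itemize}
\item $\CS_{\aleph_0}$: Every partially ordered set without a maximal element has an $\omega$-sequence of pairwise disjoint cofinal subsets.
\item $\IDM$: For every infinite cardinal $\mathfrak a$, $2\cdot\mathfrak a=\mathfrak a$.
\item $\EVEN$: Every infinite cardinal has the form $2\cdot\mathfrak b$.
\item $\Part(k)$, for $2\leqslant k\leqslant\aleph_0$: Every infinite set can be partitioned into sets of cardinality $k$. As in \cite{Tachtsis}, $\Part(2)$ is also called $\ISAE$ (infinite sets are almost even).
\item $\EPWFP$: Every infinite set has a permutation without fixed points.
\item $\DFF$: Every Dedekind finite set is finite.
\item $\vDCP$ (van Douwen's choice principle): Every family of ordered sets, each isomorphic to $\ZZ$, has a choice function.
\end{itemize}

\begin{fact}\label{chain}
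In $\ZF$, $\IDM\Rightarrow\EVEN\Rightarrow\ISAE\Rightarrow(\EPWFP+\DFF)\Rightarrow\EPWFP$.
\end{fact}
\begin{proof}
Only $\ISAE\Rightarrow\DFF$ needs an argument. Let $X$ be infinite and let $u\notin X$. Partition both $X\cup\{u\}$ and $X$ into pairs. The path that starts at $u$ and uses the two partitions alternately never repeats a point.
\end{proof}

\subsection{Finite groups and ordinal definability}

\begin{fact}\label{sylow}
Let $p$ be a prime and let $H$ be a finite group.
\begin{enumerate}
\item Every $p$-subgroup of a quotient of $H$ is the image of a $p$-subgroup of $H$.
\item If $H$ acts transitively on a set whose size is a power of $p$, then so does every Sylow $p$-subgroup of $H$.
\end{enumerate}
\end{fact}
\begin{proof}
For (i), take a Sylow $p$-subgroup of the preimage. For (ii), a Sylow $p$-subgroup and a point stabilizer have coprime indices, so their product is $H$.
\end{proof}

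\begin{fact}[{cf.~\cite[Chap.~13]{Jech}}]\label{hod}
The class of sets that are ordinal definable from a parameter $a$ has a canonical well-ordering, which is definable from $a$ uniformly in $a$. For any set $\Pi$, the sets that are hereditarily ordinal definable from $\Pi$ and finitely many members of $\Pi$ form a transitive model of $\ZF$.
\end{fact}

\section{The models}

Let $M$ be a countable transitive model of $\mathsf{ZFC}+\mathrm{V=L}$. As usual, finite fragments of this theory suffice for relative consistency. Fix a prime $p$, and let $\Gamma$ be either $\ZZ/p\ZZ$ or the Pr\"ufer group $\ZZ(p^\infty)$. Then $\Gamma$ is the increasing union of the finite $p$-groups $\Gamma_i=\{\gamma\in\Gamma\mid p^i\gamma=0\}$.

\subsection{Cubes}
Give the group $\Gamma^{\omega\times\omega}$ the product of the discrete topologies, and let $G$ be its subgroup of elements with finite support. The \emph{$n$th row} of a point $y$ is $y(n,\cdot)$. For $s\in G$, let $\chi_n(s)\in\Gamma$ be the sum of the $n$th row of $s$. Put
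\begin{align*}
G_n&=\{s\in G\mid\text{the rows of $s$ with index less than $n$ are zero}\},\\
K_{n,i}&=\{s\in G_n\mid\chi_n(s)\in\Gamma_i\}.
\end{align*}
Thus $G_0=G$, $G_{n+1}\subseteq K_{n,0}\subseteq K_{n,1}\subseteq\cdots$, and $\bigcup_iK_{n,i}=G_n$. The letter $K$ always denotes one of the groups $G_n$, $K_{n,i}$.

For $n\in\omega$ and $\gamma\in\Gamma\setminus\{0\}$, we say that $b$ has \emph{kind} $(n,\gamma)$ if $b\in G_n$ and $\chi_n(b)=\gamma$. Adding a member of $K_{n,0}$ to such a $b$ does not change its kind.

\begin{definition}
A \emph{cube} is a set of the form
\[
\Bigl\{a+\sum_{k\in u}b_k\Bigm|u\subseteq\omega\Bigr\},
\]
where $a\in\Gamma^{\omega\times\omega}$, the \emph{blocks} $b_k$ are non-zero members of $G$ with pairwise disjoint supports, and there are infinitely many blocks of each kind.
\end{definition}

Cubes are compact. Every non-empty relatively open subset of a cube includes a cube, obtained by deciding whether $k\in u$ for finitely many $k$.

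We force with the cubes of $M$, ordered by inclusion. From now on all cubes are coded in $M$, and they are reinterpreted in the extension by the same formula. Inclusion and disjointness of cubes are absolute. By density, the cubes in a generic filter have exactly one common point $x$. Given a cube $q$, the cubes that are included in $q$ or disjoint from $q$ are dense. Hence the generic filter is $\{q\mid x\in q\}$.

We work in $M[x]$ and put $\Omega=x+G$. Translation by a member of $G$ is an automorphism of the forcing. So every $y\in\Omega$ is generic, $M[y]=M[x]$, and $y+G=\Omega$.

\begin{lemma}\label{gen}
Let $q$ be a cube and let $y\in q\cap\Omega$.
\begin{enumerate}
\item If $B$ is ordinal definable from $\Omega$ and $y\in B$, then there is a cube $r\subseteq q$ such that $y\in r$ and $r\cap\Omega\subseteq B$.
\item For each kind, there are a cube $r\subseteq q$ containing $y$ and a sequence $\langle c_j\mid j\in\omega\rangle\in M$ of elements of that kind with pairwise disjoint supports, such that for every $j$, $r+c_j\subseteq q$ and the points of $r$ agree on the support of $c_j$. In particular, $y+b\in q$ for some $b$ of that kind.
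\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $y\in B$ as $\varphi(y,y+G)$, where $\varphi$ has ordinal parameters. Some $r\subseteq q$ containing $y$ forces $\varphi(\dot x,\dot x+G)$. Every $y'\in r\cap\Omega$ is generic and generates the same extension, so $y'\in B$.

(ii) Take any subcube of $q$. Delete infinitely many of its blocks $c_j$ of the given kind, keeping infinitely many of that kind. The resulting cube $r$ has all the required properties except possibly $y\in r$. Such cubes are therefore dense below $q$, and one of them contains $y$.
\end{proof}

\subsection{The model $N(\Gamma)$}
Let $D(K)$ be the class of all sets that are ordinal definable in $M[x]$ from the coset $x+K$. Put $D_n=D(G_n)$ and $D=\bigcup_nD_n$. If $K\subseteq K'$, then $D(K')\subseteq D(K)$. All members of $M$ are ordinal definable, so replacing $x$ by another point of $\Omega$ does not change $D(K)$. In particular, the class $D(K)$ is definable from $\Omega$ and $K$.

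\begin{definition}
$N=N(\Gamma)$ is the class of all sets that are hereditarily in $D$.
\end{definition}

By Fact~\ref{hod} with $\Pi=\{y+G_n\mid y\in\Omega,\ n\in\omega\}$, $N$ is a model of $\ZF$. A subset of $N$ belongs to $N$ as soon as it belongs to $D$. When we take the \emph{first} member of $D_m$ with some property, we refer to the canonical well-ordering defined from $x+G_m$.

By a \emph{name} we mean a function $\tau\in D_0$ with domain $\Omega$. Every set in $M[x]$ is ordinal definable from $x$, so it equals $\tau(x)$ for some name $\tau$. For a set in $D(K)$, the name can be chosen \emph{$K$-invariant}, that is, constant on the cosets of $K$: apply the definition of the set to $y+K$ in place of $x+K$, with value $\emptyset$ where the definition fails.

\subsection{Indiscernibility}
We write $z\equiv_Kz'$ if $z$ and $z'$ belong to the same members of $D(K)$, and we denote the equivalence class of $z$ by $[z]_K$. Equivalent elements satisfy the same formulas with parameters in $D(K)$. The class $[z]_K$ is the intersection of the members of $D(K)$ that contain $z$. The relation $\equiv_K$ is definable from $\Omega$ and $K$.

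\begin{lemma}\label{names}
Let $\tau$ be a name, let $q$ be a cube, and let $y\in q\cap\Omega$.
\begin{enumerate}
\item $\tau[q\cap(y+K)]\in D(K)$. Hence every $z\equiv_K\tau(y)$ equals $\tau(y+t)$ for some $t\in K$ with $y+t\in q$.
\item If $\tau(y)\in Y\in D(K)$, then $\tau[r\cap(y+K)]\subseteq Y$ for some cube $r\subseteq q$ containing $y$.
\item The set $C_{n,i}$ of the $|\Gamma_i|$ cosets of $K_{n,0}$ in $x+K_{n,i}$ is a single $\equiv_{K_{n,i}}$-class.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate. For (ii), write $Y=\sigma(y)$ with $\sigma$ a $K$-invariant name, and apply Lemma~\ref{gen}(i) to $\{y'\in\Omega\mid\tau(y')\in\sigma(y')\}$. For (iii), note that $C_{n,i}\in D(K_{n,i})$. By (ii) and Lemma~\ref{gen}(ii), every member of $D(K_{n,i})$ that contains $x+K_{n,0}$ includes $C_{n,i}$.
\end{proof}

We call $z$ \emph{$K$-algebraic} if it belongs to a finite member of $D(K)$. Finite tuples of $K$-algebraic elements are $K$-algebraic, and so are the members of a finite $K$-algebraic set. For a finite $Y\in D(K)$, let $\Aut_K(Y)$ be the group of all permutations of $Y$ that preserve every finitary relation on $Y$ belonging to $D(K)$.

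\begin{lemma}\label{alg}\leavevmode
\begin{enumerate}
\item If $z$ is $K$-algebraic, then $[z]_K$ is a finite member of $D(K)$. Every function $f\in D(K)$ defined at $z$ maps $[z]_K$ onto $[f(z)]_K$, with fibres of equal size.
\item An element is $K_{n,0}$-algebraic if and only if it is $K_{n,i}$-algebraic.
\item Let $Y\in D(K)$ be finite. Two tuples from $Y$ are $\equiv_K$-equivalent if and only if they lie in the same $\Aut_K(Y)$-orbit.
\item If $Y\subseteq Y'$ are finite members of $D(K)$, then restriction maps $\Aut_K(Y')$ onto $\Aut_K(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The class $[z]_K$ is the smallest member of $D(K)$ containing $z$. Its image is a member of $D(K)$ which contains $f(z)$ and consists of elements equivalent to $f(z)$. So the image is $[f(z)]_K$. The size of a fibre is given by a function in $D(K)$, so it is constant on this class.

(ii) Let $z\in\sigma(x)$, where $\sigma$ is $K_{n,0}$-invariant and $\sigma(x)$ is finite. The name $\sigma$ takes finitely many values on $x+K_{n,i}$. The union of those values that are finite sets is a finite member of $D(K_{n,i})$ containing $z$. The converse is trivial.

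(iii) Let the tuple $w$ list $Y$ without repetition. Every $w'\equiv_Kw$ also lists $Y$, and the permutation taking $w$ to $w'$ is in $\Aut_K(Y)$. A tuple $u$ from $Y$ equals $f(w)$ for a map $f$ that selects coordinates. By (i), every $v\equiv_Ku$ equals $f(w')$ for some $w'\equiv_Kw$, so $v$ is in the orbit of $u$. Conversely, $[u]_K$ is a relation in $D(K)$, so it includes that orbit.

(iv) If $g\in\Aut_K(Y)$ and $w$ lists $Y$, then $gw\equiv_Kw$. Now apply (iii) to $Y'$.
\end{proof}

The next lemma is a version of Neumann's separation lemma \cite{Neumann}.

\begin{lemma}\label{neumann}
Let $Y\in D(K)$ be a set of $l$-tuples, one of which has no $K$-algebraic entry. Then for every finite set $F$, some tuple in $Y$ has no entry in $F$.
\end{lemma}
\begin{proof}
Call a set a transversal if it contains an entry of every tuple in $Y$, and suppose that $F$ is a transversal. Consider the following search, which starts from $\emptyset$: at a set that is not a transversal, fix a tuple in $Y$ that it misses, and branch by adding one of the $l$ entries. Every minimal transversal with at most $|F|$ elements is reached in at most $|F|$ steps. So there are finitely many such transversals, and there is at least one. Their union is a finite transversal in $D(K)$. Hence every tuple in $Y$ has a $K$-algebraic entry, contrary to the hypothesis.
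\end{proof}

\section{Free and tame elements}

An element of $D_{n+1}$ is \emph{tame at $n$} if it is $K_{n,0}$-algebraic, and \emph{free at $n$} otherwise. We shall show that a free element determines $x+G_{n+1}$, whereas the $\equiv_{G_n}$-class of a tame element is an increasing union of finite classes whose sizes are powers of $p$.

The method is the same in both cases. We isolate a property of finite subsets of $\Omega$, and show that it can be preserved when the set is doubled by a block of any prescribed kind. Fusion then gives a cube on which the property always holds.

\subsection{Fusion}
The second coordinate $e$ in the following lemma is needed only in Section~\ref{secCS}. Until then we omit it.

\begin{lemma}\label{fusion}
Suppose that certain pairs $(Z,e)$, where $Z\subseteq\Omega$ and $e\subseteq\omega$ are finite, are called good. Assume that the set of good pairs belongs to $D_0$, is closed under taking subsets in both coordinates, and contains $(\{x\},\emptyset)$. Assume also the following extension property. Whenever
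\begin{equation}\label{star}
\begin{minipage}{0.82\textwidth}
$q$ is a cube containing $x$, $S\subseteq G$ is finite, $0\in S$, the points of $q$ agree on the supports of the members of $S$, and $(y+S,e)$ is good for all $y\in q\cap\Omega$,
\end{minipage}
\end{equation}
then for each kind there are $b$ of that kind and $j\in\omega\setminus e$ such that $x+b\in q$ and, with $Z=x+S$, the pair $(Z\cup(Z+b),e\cup\{j\})$ is good.

Then there are a cube $r$ containing $x$ and an infinite $E\subseteq\omega$ in $M$ such that $(Z,e)$ is good for all finite $Z\subseteq r\cap\Omega$ and all finite $e\subseteq E$.
\end{lemma}
\begin{proof}
The hypotheses are forced by a cube containing $x$. Let $q_0$ be any subcube of it. By density, it is enough to find $r\subseteq q_0$ and $E$ such that $r$ forces the conclusion for $r$ and $E$.

In $M$, list the kinds so that each occurs infinitely often. We recursively choose cubes $q_k$ and finite sets $S_k$, $e_k$, beginning with $S_0=\{0\}$ and $e_0=\emptyset$. We arrange that $q_k$ forces $(\dot x+S_k,e_k)$ to be good, and that the points of $q_k$ agree on the supports of the members of $S_k$.

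Translates of a generic point are generic, so $q_k$ forces \eqref{star} for $q_k$, $S_k$, $e_k$. Hence there are $b_k$ of the $k$th kind, $j_k\notin e_k$, and a cube $q_{k+1}\subseteq q_k$ forcing that $\dot x+b_k\in q_k$ and that $(\dot x+S_{k+1},e_{k+1})$ is good, where
\[
S_{k+1}=S_k\cup(S_k+b_k),\qquad e_{k+1}=e_k\cup\{j_k\}.
\]
Shrink $q_{k+1}$ so that its points agree on the support of $b_k$. We have $q_{k+1}+b_k\subseteq q_k$, because otherwise some subcube of $q_{k+1}$ would be disjoint from the closed set $q_k-b_k$. It follows that $b_k$ vanishes on the supports of the earlier blocks.

By compactness, take $a\in\bigcap_kq_k$ in $M$. Let $r_k$ be the cube with base point $a$ and blocks $b_l$, $l\geqslant k$. Since $q_{l+1}\cup(q_{l+1}+b_l)\subseteq q_l$ for all $l$ and $q_k$ is closed, we have $r_k\subseteq q_k$. Put $r=r_0$ and $E=\bigcup_ke_k$.

Consider a generic point in $r$, with orbit $\Omega$, and finite sets $Z\subseteq r\cap\Omega$ and $e\subseteq E$. Any two points of $Z$ differ in only finitely many blocks. So for large $k$ we have $e\subseteq e_k$ and $Z\subseteq y+S_k$ for some $y\in r_k\cap\Omega$. This $y$ is a generic point of $q_k$, and therefore $(Z,e)$ is good.
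\end{proof}

We shall use two observations about \eqref{star}. Let $b$ have kind $(l,\gamma)$ and satisfy $x+b\in q$. We call such a $b$ \emph{available}; one exists by Lemma~\ref{gen}(ii). First, $(Z+b,e)$ is good. Second, $b$ vanishes on the supports of the members of $S$ and has a non-zero entry in row $l$. Hence
\begin{equation}\label{apart}
\text{no point of $Z+b$ is congruent modulo $G_{l+1}$ to a point of $Z$.}
\end{equation}

\subsection{Free elements}

\begin{proposition}\label{free}
If $z$ is free at $n$, then there is an injective function $f\in D_0$, whose values are cosets of $G_{n+1}$ in $\Omega$, such that $f(z)=x+G_{n+1}$.
\end{proposition}
\begin{proof}
Let $z=\tau(x)$, where $\tau$ is $G_{n+1}$-invariant. Call $Z$ good if no member of $\tau[Z]$ is $K_{n,0}$-algebraic and, for $y,y'\in Z$, $\tau(y)=\tau(y')$ implies $y-y'\in G_{n+1}$.

Assume \eqref{star}, and let $b$ be available of kind $(l,\gamma)$. If $l>n$, then $b\in G_{n+1}$, and $Z\cup(Z+b)$ is good. If $l\leqslant n$, apply Lemma~\ref{neumann} to the finite set $\tau[Z]$ and to
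\[
\bigl\{\langle\tau(y+s)\mid s\in S\rangle\bigm|y\in q\cap(x+b+K_{n,0})\bigr\}\in D(K_{n,0}).
\]
We get $t\in K_{n,0}$ such that $x+b+t\in q$ and $\tau[Z+b+t]$ is disjoint from $\tau[Z]$. Then $b+t$ is available of kind $(l,\gamma)$, and $Z\cup(Z+b+t)$ is good.

Let $r$ be given by Lemma~\ref{fusion}, and put $f=\{(\tau(y),y+G_{n+1})\mid y\in r\cap\Omega\}$.
\end{proof}

\subsection{Tame elements}
In this subsection $z$ is tame at $n$, and $\tau$ is a $G_{n+1}$-invariant name with $\tau(x)=z$. We abbreviate $K_{n,i}$ to $K_i$. By Lemma~\ref{alg}, each class $[z]_{K_i}$ is a finite member of $D(K_i)$.

\begin{lemma}\label{isolated}
$[z]_{G_n}=\bigcup_i[z]_{K_i}$, and this set belongs to $D_n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{names}, there is a cube $q'$ containing $x$ with $\tau[q'\cap(x+K_0)]=[z]_{K_0}$. By Lemma~\ref{gen}(i), there is a cube $q\subseteq q'$ containing $x$ such that
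\[
\tau[q'\cap(y+K_0)]=[\tau(y)]_{K_0}\quad\text{for all }y\in q\cap\Omega.
\]
Let $y\in q\cap(x+K_i)$. We claim that $\tau(y)\equiv_{K_i}z$. Suppose that $z\in Y\in D(K_i)$, and choose a cube $r\subseteq q$ containing $x$ with $\tau[r\cap(x+K_i)]\subseteq Y$. By Lemma~\ref{gen}(ii), there is $y'\in r\cap(y+K_0)$. Then $\tau(y')\in Y$ and $\tau(y')\equiv_{K_0}\tau(y)$. Since $Y\in D(K_0)$, we get $\tau(y)\in Y$, which proves the claim. Consequently
\[
\tau[q\cap(x+G_n)]\subseteq\bigcup_i[z]_{K_i}\subseteq[z]_{G_n}\subseteq\tau[q\cap(x+G_n)],
\]
and the last set belongs to $D_n$.
\end{proof}

\begin{proposition}\label{ppower}
For every $i$, the size of $[z]_{K_i}$ is a power of $p$.
\end{proposition}
\begin{proof}
Let $\sigma(y)=(\tau(y),y+K_0)$. This name is $G_{n+1}$-invariant, and $\sigma(x)$ is $K_0$-algebraic. A \emph{witness} for $Z$ is a triple $(i,Y,P)$ such that
\begin{itemize}
\item $Y\in D(K_i)$ is finite and includes $\sigma[Z]$;
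\item $P$ is a $p$-subgroup of $\Aut_{K_i}(Y)$;
\item $\sigma(y)$ and $\sigma(y')$ lie in the same $P$-orbit whenever $y,y'\in Z$ and $y-y'\in G_n$.
\end{itemize}
Call $Z$ good if it has a witness.

Witnesses can be enlarged. Given $i'\geqslant i$, Lemma~\ref{alg}(ii) shows that $Y$ is included in a finite $Y'\in D(K_{i'})$. For any such $Y'$, by Lemma~\ref{alg}(iv) and Fact~\ref{sylow}(i), $P$ lifts to a $p$-subgroup of $\Aut_{K_i}(Y')\subseteq\Aut_{K_{i'}}(Y')$. So $Z$ has a witness $(i',Y',P')$ in which $P'$ is a Sylow $p$-subgroup of $\Aut_{K_{i'}}(Y')$.

Assume \eqref{star} and fix a kind $(l,\gamma)$. There are three cases.

\emph{Case $l>n$.} Any available $b$ lies in $G_{n+1}$, so a witness for $Z$ is also one for $Z\cup(Z+b)$.

\emph{Case $l=n$.} Take a witness $(i,Y,P)$ for $Z$ such that $\gamma\in\Gamma_i$ and $P$ is a Sylow subgroup of $H=\Aut_{K_i}(Y)$. The $H$-orbit of $\sigma(x)$ is $[\sigma(x)]_{K_i}$. By Lemma~\ref{names}(iii) and Lemma~\ref{alg}(i), the second projection maps this orbit onto $C_{n,i}$. The group $H$ permutes the $|\Gamma_i|$ fibres transitively, and so does $P$ by Fact~\ref{sylow}(ii). Choose $g\in P$ such that the second coordinate of $g(\sigma(x))$ is $x+c+K_0$, where $c$ has kind $(n,\gamma)$. By Lemma~\ref{alg}(iii) and Lemma~\ref{names}(i), there is $b\in K_i$ with $x+b\in q$ and
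\[
\sigma(x+b+s)=g(\sigma(x+s))\quad\text{for all }s\in S.
\]
Taking $s=0$, we see that $b$ has kind $(n,\gamma)$. Since $g\in P$ and $b\in G_n$, the triple $(i,Y,P)$ is a witness for $Z\cup(Z+b)$.

\emph{Case $l<n$.} Let $b$ be available. Take witnesses $(i,Y,P)$ for $Z$ and $(i,Y,P')$ for $Z+b$, with the same $i$ and $Y$, in which $P$ and $P'$ are Sylow subgroups. Choose $g\in\Aut_{K_i}(Y)$ with $gP'g^{-1}=P$. As before, there is $t\in K_i$ with $x+b+t\in q$ and
\[
\sigma(x+b+t+s)=g(\sigma(x+b+s))\quad\text{for all }s\in S.
\]
Then $b+t$ is available of kind $(l,\gamma)$, and $(i,Y,P)$ is a witness for both $Z$ and $Z+b+t$. By \eqref{apart}, it is a witness for their union.

Let $r$ be given by Lemma~\ref{fusion}, fix $i$, and put $W=[\sigma(x)]_{K_i}$. By Lemma~\ref{names}(i), $W=\sigma[Z]$ for a finite $Z\subseteq r\cap(x+K_i)$. If $(i',Y,P)$ is a witness for $Z$, then $W$ is included in one $P$-orbit. The group $P$ preserves the relation $\equiv_{K_i}$ on $Y$, because this relation is ordinal definable from $\Omega$ and $Y$. Hence the translates of $W$ under $P$ partition the orbit, and $|W|$ is a power of $p$. By Lemma~\ref{alg}(i), the size of $[z]_{K_i}$ divides $|W|$.
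\end{proof}

\begin{proposition}\label{infinite}
If $\Gamma=\ZZ(p^\infty)$ and $z\notin D_n$, then $[z]_{G_n}$ is infinite.
\end{proposition}
\begin{proof}
Suppose not. Then $z$ is $G_n$-algebraic by Lemma~\ref{isolated}. Call $Z$ good if the members of $\tau[Z]$ are $G_n$-algebraic and $\tau(y)=\tau(y')$ whenever $y,y'\in Z$ and $y-y'\in G_n$.

Assume \eqref{star} and fix a kind $(l,\gamma)$. If $l\neq n$, any available $b$ will do, by the invariance of $\tau$ when $l>n$ and by \eqref{apart} when $l<n$. So let $l=n$. Take a finite $Y\in D_n$ including $\tau[Z]$, and let $d=|Y|!$. Since $\Gamma$ is divisible, there are $i$ and $\delta\in\Gamma_i$ with $d\delta=\gamma$. The group $\Gamma_i\cong K_i/K_0$ acts on $C_{n,i}$ by translations, each of which belongs to $D(K_i)$. By Lemma~\ref{names}(iii), some $g\in\Aut_{K_i}(Y\cup C_{n,i})$ translates $x+K_0$ by $\delta$. This $g$ preserves $Y$ and commutes with the translations. So $g^d$ fixes $Y$ pointwise and translates $x+K_0$ by $\gamma$. Apply Lemma~\ref{names}(i) to the tuple formed by $x+K_0$ and the elements $\tau(x+s)$, $s\in S$. We get an available $b$ of kind $(n,\gamma)$ with $\tau(x+b+s)=\tau(x+s)$ for all $s\in S$. Thus $Z\cup(Z+b)$ is good.

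For the cube $r$ given by Lemma~\ref{fusion}, we have $\{z\}=\tau[r\cap(x+G_n)]\in D_n$, which contradicts $z\notin D_n$.
\end{proof}

\section{Disjoint cofinal subsets}\label{secCS}

We now prove that $\CS_{\aleph_0}$ holds in $N$. With $\AC$, one repeatedly removes increasing $\omega$-sequences from the given partially ordered set. We replace an increasing sequence by a definable sequence of disjoint sets. This makes each step explicit, so that it can be iterated along the ordinals.

\begin{lemma}\label{antichain}
Let ${<}\in D_m$ be a partial order on a subset of $D$. If $z<z'$, then $z\not\equiv_{G_m}z'$.
\end{lemma}
\begin{proof}
We prove this for $z\in D_n$ by induction on $n\geqslant m$, for all such orders at once. If $z\in D_m$, then $[z]_{G_m}=\{z\}$. Now let $z\in D_{n+1}$, where $n\geqslant m$, and suppose that $z<z'$ and $z\equiv_{G_m}z'$.

If $z$ is free at $n$, let $f$ be as in Proposition~\ref{free}. Then $f(z')$ is defined and $f(z')\equiv_{G_m}f(z)$. So the points of these two cosets have the same entries in rows $0,\dots,n$. Thus $f(z')=f(z)$ and $z'=z$, which is impossible.

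If $z$ is tame at $n$, then so is $z'$. Consider the classes $[u]_{G_n}$, where $u$ is in the ordered set and is tame at $n$. They belong to $D_n$ by Lemma~\ref{isolated}. For two such classes, put $W\prec W'$ if some member of $W$ is below some member of $W'$. Since $W'$ and $<$ belong to $D_n$, every member of $W$ is then below some member of $W'$. Hence $\prec$ is transitive.

The relation $\prec$ is also irreflexive. Indeed, if $u<u'$ and $u'\in[u]_{G_n}$, then $u'\in[u]_{K_{n,i}}$ for some $i$. This class is a finite member of $D(K_{n,i})$, and each of its members would be below another one.

So ${\prec}\in D_m$ is a partial order on a subset of $D_n$. But $[z]_{G_n}\prec[z']_{G_n}$ and $[z]_{G_n}\equiv_{G_m}[z']_{G_n}$, contrary to the induction hypothesis.
\end{proof}

\begin{lemma}\label{ladder}
Let $\langle U,<\rangle\in D_m$ be a non-empty partially ordered set without a maximal element, with $U\subseteq D$. Then there is a sequence $\langle U_k\mid k\in\omega\rangle\in D_m$ of pairwise disjoint non-empty subsets of $U$ such that every member of $U_k$ is below a member of $U_{k+1}$.
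\end{lemma}
\begin{proof}
Write $\equiv$ for $\equiv_{G_m}$. In $M[x]$, choose an increasing $\omega$-sequence in $U$, and write it as $\tau(x)$ for a name $\tau$. Let $B$ be the set of all $y\in\Omega$ for which $\tau(y)$ is a sequence $\langle\tau_k(y)\mid k\in\omega\rangle$ of pairwise inequivalent elements. Then $B\in D_0$, and $x\in B$ by Lemma~\ref{antichain}. Call $(Z,e)$ good if $Z\subseteq B$ and
\[
\tau_k(y)\not\equiv\tau_{k'}(y')
\]
for all distinct $k,k'\in e$ and all $y,y'\in Z$ with $y-y'\in G_m$.

Assume \eqref{star} and fix a kind $(l,\gamma)$. We first find an available $b$ such that $(Z\cup(Z+b),e)$ is good. If $l<m$, any available $b$ works by \eqref{apart}. If $l\geqslant m$, choose finitely many sets in $D_m$ which separate all inequivalent pairs among the elements $\tau_k(x+s)$, where $k\in e$ and $s\in S$. By Lemma~\ref{names}(ii), there is a cube $q'\subseteq q$ containing $x$ such that, for all $y\in q'\cap(x+G_m)$, each $\tau_k(y+s)$ lies in the same ones of these sets as $\tau_k(x+s)$. Any $b$ of the given kind with $x+b\in q'$ now works.

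Since $Z\cup(Z+b)$ is a finite subset of $B$, only finitely many $j$ satisfy $\tau_j(y)\equiv\tau_k(y')$ for some $k\in e$ and some $y,y'\in Z\cup(Z+b)$. So any sufficiently large $j$ can be added to $e$.

Take $r$ and $E=\{j_0<j_1<\cdots\}$ from Lemma~\ref{fusion}. By Lemma~\ref{names}(ii), we may shrink $r$ so that $\tau(y)$ is an increasing sequence in $U$ for all $y\in r\cap(x+G_m)$. The sets $U_k=\{\tau_{j_k}(y)\mid y\in r\cap(x+G_m)\}$ are as required.
\end{proof}

\begin{theorem}\label{thmCS}
$\CS_{\aleph_0}$, and hence $\CS$, holds in $N(\Gamma)$.
\end{theorem}
\begin{proof}
Let $\langle X,<\rangle\in N\cap D_m$ have no maximal element. We define sequences $\langle U^\alpha_k\mid k\in\omega\rangle$ by recursion on $\alpha$. Let $X_\alpha$ consist of the elements of $X$ that are not below or equal to any member of $\bigcup_{\beta<\alpha}\bigcup_kU^\beta_k$. Then $X_\alpha$ belongs to $D_m$ and is closed upwards, so it has no maximal element. If it is non-empty, let $\langle U^\alpha_k\mid k\in\omega\rangle$ be the first sequence in $D_m$ that satisfies Lemma~\ref{ladder} for $X_\alpha$.

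The whole recursion is ordinal definable from $x+G_m$. The sets $U^\alpha_k$ are non-empty and pairwise disjoint, so $X_\eta=\emptyset$ for some $\eta$. Take a partition $\langle I_j\mid j\in\omega\rangle\in M$ of $\omega$ into infinite sets, and put
\[
V_j=\bigcup_{\alpha<\eta}\ \bigcup_{k\in I_j}U^\alpha_k.
\]
The sequence of these pairwise disjoint sets belongs to $N$. Every element of $X$ is below or equal to a member of some $U^\alpha_k$, and therefore below a member of $U^\alpha_{k'}$ for each $k'>k$. So each $V_j$ is cofinal.
\end{proof}

\section{Permutations without fixed points}

We next describe an arbitrary set in $N$. Its free elements form a set which absorbs multiplication by $\aleph_0$, and its remaining undefinable elements can be arranged in $p$-cycles. We then exhibit a set on which the symmetries coming from $\Gamma$ survive.

\subsection{A decomposition theorem}
For $m\leqslant n$, let $T_{m,n}$ be the set of all cosets of $G_{n+1}$ in $x+G_m$. It belongs to $D_m$, and $G_m$ acts transitively on it.

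\begin{lemma}\label{absorb}
If $Y\subseteq T_{m,n}$ and $Y\in D_m$, then $D_m$ contains a bijection from $\omega\times Y$ onto $Y$.
\end{lemma}
\begin{proof}
We may assume that $Y\neq\emptyset$. Write $\pi(y)=y+G_{n+1}$, and pick $y\in x+G_m$ with $\pi(y)\in Y$. By Lemma~\ref{names}(ii), there is a cube $q$ containing $y$ with $\pi[q\cap(x+G_m)]\subseteq Y$. Take $r$ and $\langle c_j\mid j\in\omega\rangle$ from Lemma~\ref{gen}(ii), for some kind $(n,\gamma)$, and put $Q=\pi[r\cap(x+G_m)]$. Then $Q\in D_m$ is non-empty, and $Q+c_j\subseteq Y$ for all $j$. The sets $Q+c_j$ are pairwise disjoint, as one sees at a place in row $n$ where $c_j$ is non-zero.

In $M$, fix an enumeration $\langle s_k\mid k\in\omega\rangle$ of $G_m$ and an injection $\rho:\omega^2\to\omega$. For $v\in Y$, let $k(v)$ be the least $k$ with $v+s_k\in Q$. Then
\[
(j,v)\longmapsto v+s_{k(v)}+c_{\rho(j,k(v))}
\]
is an injection from $\omega\times Y$ into $Y$ which belongs to $D_m$. The usual proof of the Cantor--Bernstein theorem defines a bijection from it.
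\end{proof}

\begin{lemma}\label{choice}
Every finite $F\subseteq D$ whose size is not divisible by $p$ has a member that is ordinal definable from $\Omega$ and $F$.
\end{lemma}
\begin{proof}
We use induction on $n$ such that $F\subseteq D_n$. The case $n=0$ is trivial. Let $F\subseteq D_{n+1}$, so that $F\in D_{n+1}$. If $F$ is free at $n$, then by Proposition~\ref{free} the coset $x+G_{n+1}$ is ordinal definable from $\Omega$ and $F$. Hence so is every member of $F$.

Suppose that $F$ is tame at $n$. Then so is the pair $(F,z)$ for each $z\in F$, and $W_z=[(F,z)]_{G_n}$ belongs to $D_n$. By Lemma~\ref{isolated}, for large $i$ the set $\{z'\in F\mid W_{z'}=W_z\}$ corresponds to the fibre over $F$ of the projection
\[
[(F,z)]_{K_{n,i}}\longrightarrow[F]_{K_{n,i}}.
\]
By Proposition~\ref{ppower} and Lemma~\ref{alg}(i), its size is a power of $p$. Let $F'$ be the set of those $W_z$ for which this size is $1$. Then $F'\subseteq D_n$, $|F'|\equiv|F|\pmod p$, and $F'$ is ordinal definable from $\Omega$ and $F$. By the induction hypothesis, some member of $F'$ is ordinal definable from $\Omega$ and $F$. It equals $W_z$ for exactly one $z\in F$, and this $z$ is as required.
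\end{proof}

\begin{theorem}\label{decomp}
Let $X\in N\cap D_m$. In $N$, the set $X$ is the disjoint union of sets $X_0$, $X_1$, $X_2$ such that
\begin{enumerate}
\item $X_0=X\cap D_m$, and $X_0$ is well-orderable;
\item $|X_1|=\aleph_0\cdot|X_1|$;
\item $X_2$ has a permutation all of whose cycles have length $p$;
\item if $\Gamma=\ZZ(p^\infty)$, then $X_2$ can also be partitioned into denumerable sets.
\end{enumerate}
\end{theorem}
\begin{proof}
The canonical well-ordering of $D_m$ gives (i). For $z\in X\setminus X_0$, let $n(z)\geqslant m$ be the unique $n$ such that $z\in D_{n+1}\setminus D_n$. Put $z$ in $X_1$ if it is free at $n(z)$, and in $X_2$ otherwise. All three sets belong to $D_m$.

(ii) By Proposition~\ref{free}, each $z\in X_1$ lies in a set $Y\in D_m$ for which $D_m$ contains an injection from $Y$ into some $T_{m,n}$. Let $Y_z$ be the first such set, and partition $X_1$ according to the value of $Y_z$. Each part $Y'$ belongs to $D_m$. By Lemma~\ref{absorb}, $D_m$ contains a bijection from $\omega\times Y'$ onto $Y'$, and we take the first one. The union of these bijections belongs to $D_m$ and hence to $N$.

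(iii) Let $z\in X_2$ and $n=n(z)$. Since $z\notin D_n$, Lemma~\ref{isolated} shows that $[z]_{K_{n,i}}\neq\{z\}$ for some $i$. Let $B_z$ be this class for the least such $i$. By indiscernibility, every member of $B_z$ belongs to $X_2$ and gives the same $n$ and $i$. So the sets $B_z$ form a partition of $X_2$ which belongs to $D_m$.

By Proposition~\ref{ppower}, each part $B$ has size $kp$ for some $k$. Let $F_B$ be the set of permutations of $B$ all of whose cycles have length $p$. Its size is $(kp)!/(p^kk!)$, the product of the integers from $1$ to $kp$ that are not divisible by $p$. By Lemma~\ref{choice}, $F_B$ has a member that is ordinal definable from $(\Omega,F_B)$. Take the least one in the canonical well-ordering for this parameter. The union of the chosen permutations belongs to $N$.

(iv) Similarly, the classes $[z]_{G_{n(z)}}$ form a partition of $X_2$ in $N$. They are infinite by Proposition~\ref{infinite}. Let $n=n(z)$, and write $z=\tau(x)$ with $\tau$ a $G_{n+1}$-invariant name. The function $s\mapsto\tau(x+s)$ on the countable group $G_n$ belongs to $D_{n+1}$, and its range includes $[z]_{G_n}$. So this class is denumerable in $N$.
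\end{proof}

\begin{corollary}\label{positive}
$\EPWFP$ holds in $N(\Gamma)$. If $\Gamma=\ZZ(p^\infty)$, then $\DFF$ and $\Part(\aleph_0)$ also hold, and every infinite set has a permutation all of whose cycles have length $p$.
\end{corollary}
\begin{proof}
Let $X\in N$ be infinite, and apply Theorem~\ref{decomp}. By (ii), $X_1$ has a permutation consisting of $p$-cycles and a partition into denumerable sets. If $m$ is large, then the well-orderable set $X_0$ has at least two elements, so it has a permutation without fixed points. This proves $\EPWFP$.

Let $\Gamma=\ZZ(p^\infty)$. At least one of $X_0$, $X_1$, $X_2$ is infinite, and in each case $N$ contains an injection from $\omega$ into $X$. Increase $m$ so that this injection belongs to $D_m$. Now $X_0$ is infinite and well-orderable, so $|X_0|=\aleph_0\cdot|X_0|$, and the remaining assertions follow.
\end{proof}

\subsection{Failures of choice}
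For $y\in\Omega$, let
\[
a_n(y)=\bigl(n,\{y'(n,\cdot)\mid y'\in y+K_{n,0}\}\bigr).
\]
Put $A_n=\{a_n(y)\mid y\in\Omega\}$ and $A=\bigcup_nA_n$. The $n$th rows of the points of $\Omega$ and the sets $a_n(y)$ belong to $D_{n+1}$, while $\langle A_n\mid n\in\omega\rangle\in D_0$. So this sequence belongs to $N$. We have $a_n(y)=a_n(y')$ if and only if $\chi_n(y-y')=0$. Thus $\Gamma$ acts freely and transitively on $A_n$ by the rule $a_n(y)+\chi_n(s)=a_n(y+s)$. Let $\theta_{n,\gamma}$ be the permutation of $A$ which translates $A_n$ by $\gamma$ and fixes all other points.

\begin{lemma}\label{translate}
Every finitary relation $R\in D_n$ on $A$ is invariant under $\theta_{n,\gamma}$ for all $\gamma\in\Gamma$.
\end{lemma}
\begin{proof}
A tuple in $R$ has the form $\tau(x)$, where $\tau(y)=\langle a_{l_j}(y+s_j)\mid j<k\rangle$ for some $l_j\in\omega$ and $s_j\in G$. Take a cube $q$ containing $x$ with $\tau[q\cap(x+G_n)]\subseteq R$. Use Lemma~\ref{gen}(ii) to adjust the sums of rows $n,n+1,\dots$ one after another; a step in one row leaves the earlier rows unchanged. After finitely many steps we have $s\in G_n$ such that $x+s\in q$, $\chi_n(s)=\gamma$, and $\chi_{l_j}(s)=0$ whenever $l_j\neq n$. Then $\tau(x+s)\in R$ is the image of $\tau(x)$ under $\theta_{n,\gamma}$.
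\end{proof}

\begin{lemma}\label{negative}
The following statements hold in $N(\Gamma)$.
\begin{enumerate}
\item No infinite subfamily of $\{A_n\mid n\in\omega\}$ has a choice function.
\item For no integer $k\geqslant2$ is $A$ a disjoint union of $k$ equinumerous sets.
\item If $\Gamma=\ZZ/p\ZZ$, then $A$ is Dedekind finite and $\vDCP$ fails.
\item If $\Gamma=\ZZ(p^\infty)$ and $A$ can be partitioned into $k$-element sets, where $k$ is finite, then $k$ is a power of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma~\ref{translate}, $A_n\cap D_n=\emptyset$. So a choice function in $D_m$ cannot be defined at $A_n$ for any $n\geqslant m$.

(ii) Otherwise, choose $n$ so that the parts, and bijections between them, belong to $D_n$. By Lemma~\ref{translate}, $A_n$ is included in one part. Let $f\in D_n$ be a bijection from this part onto another, let $a\in A_n$, and let $\gamma\neq0$. Since $f(a)\notin A_n$, we get $f(a+\gamma)=\theta_{n,\gamma}(f(a))=f(a)$, a contradiction.

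(iii) Each $A_n$ has $p$ elements, so $A$ is Dedekind finite by (i). Identify $\Gamma$ with $\{0,\dots,p-1\}$, and order $R_n=\{y(n,\cdot)\mid y\in\Omega\}$ by comparing two rows at the last place where they differ. The sequence of these ordered sets belongs to $N\cap D_0$. The map $u\mapsto\sum_k(u(k)-x(n,k))p^k$ is an order embedding of $R_n$ into $\ZZ$, and it belongs to $N$. Each member of $R_n$ defines a member of $A_n$, so $R_n\cap D_n=\emptyset$. In particular, $R_n$ has no endpoints, and is therefore isomorphic to $\ZZ$. As in (i), the family of all $R_n$ has no choice function.

(iv) Choose $n$ so that the partition belongs to $D_n$. By Lemma~\ref{translate}, a part that meets both $A_n$ and its complement would include the infinite set $A_n$. So the partition restricts to a translation-invariant partition of $A_n$. Its parts are the orbits of a finite subgroup of $\Gamma$.
\end{proof}

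\begin{theorem}\label{thmA}
For every prime $p$, the conjunction of the following statements is consistent with $\ZF$.
\begin{enumerate}
\item $\CS_{\aleph_0}$ and $\EPWFP$ hold.
\item There is a denumerable family of pairwise disjoint $p$-element sets no infinite subfamily of which has a choice function.
\item $\DFF$ and $\vDCP$ fail.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thmCS}, Corollary~\ref{positive}, and Lemma~\ref{negative} to $N(\ZZ/p\ZZ)$.
\end{proof}

\begin{theorem}\label{thmB}
For every prime $p$, the conjunction of the following statements is consistent with $\ZF$.
\begin{enumerate}
\item $\CS_{\aleph_0}$, $\DFF$, and $\Part(\aleph_0)$ hold.
\item Every infinite set has a permutation all of whose cycles have length $p$.
\item There is an infinite cardinal which is not of the form $k\cdot\mathfrak b$ for any integer $k\geqslant2$.
\item $\Part(k)$ fails for every integer $k\geqslant2$ that is not a power of $p$.
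\end{enumerate}
\end{theorem}
\begin{proof}
Apply the same three results to $N(\ZZ(p^\infty))$.
\end{proof}

\begin{corollary}\label{parts}
Let $p$ be a prime and let $k\geqslant2$ be an integer. Then $\Part(p)$ implies $\Part(k)$ in $\ZF$ if and only if $k$ is a power of $p$.
\end{corollary}
\begin{proof}
Necessity follows from Theorem~\ref{thmB}. For sufficiency, suppose that an infinite set is partitioned into sets of size $p^j$. Applying $\Part(p)$ to the set of parts gives a partition into sets of size $p^{j+1}$.
\end{proof}

\section{Conclusion}

Our results answer the questions raised in the introduction.

(i) By Theorem~\ref{thmA} with $p=2$, $\CS$ does not imply $\AC$ in $\ZF$, even for countable families of pairs. It does not imply $\vDCP$ either. This contrasts with permutation models, in all of which $\CS$ implies $\vDCP$ \cite[Theorem~3.15(3)]{HST}.

(ii) None of the last three implications in Fact~\ref{chain} can be reversed in $\ZF$. From right to left, this follows from Theorem~\ref{thmA}, from Theorem~\ref{thmB} with $p=3$, and from Theorem~\ref{thmB} with $p=2$. The last model also shows that $\ISAE+\Part(\aleph_0)$ does not imply $\IDM$.

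\subsection{Open problems}
Our models do not decide the first implication in Fact~\ref{chain}.

\begin{question}
Does $\EVEN$ imply $\IDM$ in $\ZF$?
\end{question}

The proof of Proposition~\ref{ppower} deals with one prime at a time, which leaves the next question open.

\begin{question}
Does $\Part(2)+\Part(3)$ imply $\IDM$ in $\ZF$?
\end{question}

Countable choice fails in every $N(\Gamma)$, so we also ask the following.

\begin{question}
Does $\CS$ together with the principle of dependent choices imply $\AC$ in $\ZF$?
\end{question}

\subsection{Summary}
The table records which principles hold in our models.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}\hline
 & $N(\ZZ/p\ZZ)$ & $N(\ZZ(p^\infty))$, $p$ odd & $N(\ZZ(2^\infty))$\\ \hline
$\CS_{\aleph_0}$ & \checkmark & \checkmark & \checkmark\\ \hline
$\EPWFP$ & \checkmark & \checkmark & \checkmark\\ \hline
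$\DFF$ & \textsf{X} & \checkmark & \checkmark\\ \hline
$\Part(\aleph_0)$ & \textsf{X} & \checkmark & \checkmark\\ \hline
$\ISAE$ & \textsf{X} & \textsf{X} & \checkmark\\ \hline
$\EVEN$ & \textsf{X} & \textsf{X} & \textsf{X}\\ \hline
countable choice & \textsf{X} & \textsf{X} & \textsf{X}\\ \hline
\end{tabular}
\end{center}

\end{document}
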